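\documentclass[amsmath,amsfonts,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textsc{Proof}.}{\hfill$\Box$\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\spec}{\mathfrak{C}}

\begin{document}

\title{On the Differential Equations Satisfied by the Eigenvalues\\ of the Chandrasekhar-Page Angular Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Batic, Schmid and Winklmeier found a first order partial differential equation for the eigenvalues of the
Chandrasekhar-Page angular equation as functions of $\mu=am$ and $\nu=a\omega$, and they left open whether these
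functions are algebraic. In this paper we prove that their equation is the only one. Every algebraic differential
relation between finitely many eigenvalues, belonging to equal or different azimuthal quantum numbers, is a consequence
of it, even if arbitrary meromorphic functions on $\C^2$ are admitted as coefficients. Moreover, on every irreducible
algebraic curve other than the two lines $\mu=\pm\nu$, each eigenvalue has infinitely many branches and satisfies no
algebraic ordinary differential equation of any order. On the two lines the eigenvalues are known to be algebraic, so
the list of exceptions is exact.
\end{abstract}

\maketitle

\section{Introduction}

Separation of the Dirac equation in the Kerr-Newman geometry \cite{Chandra,Page} leads to the eigenvalue problem for the
angular operator
\begin{equation*}
A(\kappa;\mu,\nu)=J\frac{d}{d\theta}-\Big(\frac{\kappa}{\sin\theta}+\nu\sin\theta\Big)\sigma_1-\mu\cos\theta\,\sigma_3,
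\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation*}
in $L^2((0,\pi),\C^2)$. Here $\mu=am$ and $\nu=a\omega$ are formed from the Kerr parameter $a$ and the mass $m$ and energy
$\omega$ of the particle. In the physical problem $\kappa$ is a half-integer. We admit all real $\kappa$ with
$|\kappa|\geq\half$, and complex $\mu$, $\nu$.

We take the following facts from Batic, Schmid and Winklmeier \cite[Sec.~II and Theorem~1]{BSW}. The operator
$A_0=A(\kappa;0,0)$ is essentially self-adjoint on $C_0^\infty$, has compact resolvent, and its eigenvalues are the simple
eigenvalues $\mathrm{sgn}(j)(|\kappa|-\half+|j|)$, $j\in\Z\setminus\{0\}$. They extend to eigenvalues
$\lambda_j(\kappa;\mu,\nu)$ of $A$ which are holomorphic near the origin and satisfy
\begin{equation}\label{PDE}
(\mu-2\nu\lambda)\frac{\partial\lambda}{\partial\mu}+(\nu-2\mu\lambda)\frac{\partial\lambda}{\partial\nu}
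+2\kappa\mu+2\mu\nu=0 .
\end{equation}
(Negative $\kappa$ is covered by the symmetry $\lambda_j(\kappa;\mu,\nu)=-\lambda_{-j}(-\kappa;\mu,-\nu)$.) On the lines
$\mu=\pm\nu$ the eigenvalues are algebraic of degree at most two, see \cite{SFC} and \cite[Theorem~2]{BSW}. Elsewhere the
characteristics of \eqref{PDE} are governed by Painlev\'e III. This led the authors of \cite{BSW} to expect, without a
proof, that the eigenvalues are not algebraic.

Later work looked for further equations. Batic and Nowakowski \cite{BN} proposed an ordinary differential equation along
the lines through the origin. Dolan and Gair \cite{DG} showed that it is incorrect and left open whether the approach can
be repaired. Schmid \cite{Schmid1,Schmid2} extended the method behind \eqref{PDE} to other linear Hamiltonian systems. The
earlier statement closest to ours is due to Batic, Abdul Karim and Nowakowski \cite{BAN}. Starting from Schmid's
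deformation theory, they rederive \eqref{PDE} and conclude that one cannot obtain an ordinary differential equation with
the particle energy or the black hole mass as independent variable. There are also irreducibility results for
Painlev\'e III itself, for example \cite{CW,NR}, which we do not use.

In this paper we determine all algebraic differential equations satisfied by the eigenvalues. Our main result is that the
functions
\begin{equation*}
\frac{\partial^k\lambda_j}{\partial\nu^k}(\kappa;\mu,\nu),\qquad |\kappa|\geq\half,\quad j\in\Z\setminus\{0\},\quad k\geq0,
\end{equation*}
are algebraically independent over the field of meromorphic functions on $\C^2$. Equivalently, \eqref{PDE} generates all
differential relations between the eigenvalues. We also prove that on an irreducible algebraic curve other than
$\mu=\pm\nu$ no eigenvalue satisfies an algebraic differential equation, of whatever order and however it might be derived.

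In Section II we write $A$ as a pair of Jacobi matrices and permute the eigenvalues by analytic continuation. In Section
III we solve \eqref{PDE} by a power series whose initial value $c$ is a variable. The small divisors noticed in \cite{BSW}
become poles in $c$, and we compute their residues. In Section IV we turn these residues into derivations and deduce that,
along a holomorphic arc not contained in the two lines, a given differential equation holds for only finitely many
eigenvalues. The main result follows in Section V, and algebraic curves are treated in Section VI. Throughout, $C$ denotes
positive constants which may change from line to line.

\section{A tridiagonal representation and the continuation of the eigenvalues}

In the variables $\alpha=\nu-\mu$ and $\beta=\nu+\mu$ we have
\begin{equation*}
A=A_0+T,\qquad T=\frac{\alpha}{2}T_\alpha+\frac{\beta}{2}T_\beta,\qquad
T_\alpha=\cos\theta\,\sigma_3-\sin\theta\,\sigma_1,\qquad T_\beta=-\cos\theta\,\sigma_3-\sin\theta\,\sigma_1 .
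\end{equation*}
Both $T_\alpha$ and $T_\beta$ are self-adjoint involutions, so every eigenvalue satisfies
\begin{equation}\label{Im}
|\im\lambda|\leq\half(|\alpha|+|\beta|).
\end{equation}
Conjugation by $\sigma_3$ gives the symmetry $(\alpha,\beta,\lambda)\mapsto(\beta,\alpha,-\lambda)$. Since $J$
anticommutes with $T_\alpha$ and $T_\beta$, and $JT_\alpha'=-T_\alpha$, $JT_\beta'=T_\beta$, we obtain the anticommutators
\begin{equation}\label{Anti}
\{A_0+\half,T_\alpha\}=2\kappa,\qquad \{A_0-\half,T_\beta\}=2\kappa .
\end{equation}

Let $\spec$ be the spectrum of $A_0$. For $c\in\spec$ we write $\lambda_{[c]}$ for the eigenvalue with value $c$ at the
origin. By \eqref{Anti}, in an orthonormal eigenbasis of $A_0$ the operator $T_\beta$ has the diagonal entries
$\kappa/(c-\half)$ and couples $c$ only to $1-c$. Likewise $T_\alpha$ has the diagonal entries $\kappa/(c+\half)$ and
couples $c$ only to $-1-c$. Unitarity fixes the moduli of the couplings. Thus $\spec$ splits into two \emph{chains}
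\begin{equation*}
c_k=\pm(-1)^k(|\kappa|+\half+k),\qquad k=0,1,2,\dots,
\end{equation*}
and on each of them $A$ is a symmetric Jacobi matrix with entries
\begin{equation}\label{Jacobi}
d_k=c_k+\frac{\kappa\alpha}{2c_k+1}+\frac{\kappa\beta}{2c_k-1},\qquad
b_k=\frac{\xi_k}{2}\sqrt{1-\frac{\kappa^2}{L_k^2}},\qquad L_k=|\kappa|+k .
\end{equation}
Here $b_k$ couples $c_{k-1}$ to $c_k$, and $\xi_k=\alpha$ or $\xi_k=\beta$ according as $c_{k-1}+c_k=-1$ or $+1$. For
half-integer $\kappa$ this is the three-term recurrence of \cite{DG}.

\begin{lemma}\label{Large}
Fix $\kappa$. There is an $\varepsilon>0$ such that, for all sufficiently large $|c|$, the function $\lambda_{[c]}$ is
holomorphic on the polydisc $|\alpha|,|\beta|\leq\varepsilon|c|^{1/2}$ and satisfies $|\lambda_{[c]}-c|<\frac14$ there.
Over any fixed polydisc centred at the origin, all but finitely many eigenvalues are of this form, and the others are the
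zeros of a monic polynomial in $\lambda$ with holomorphic coefficients.
\end{lemma}

\begin{proof}
Let $\lambda$ be large with $\mathrm{dist}(\lambda,\spec)\geq\frac14$, and put $R=(A_0-\lambda)^{-1}$. One of
$|c_{k-1}-\lambda|$, $|c_k-\lambda|$ is at least $|\lambda|-\half$, and one of $|c_k|$, $|c_k-\lambda|$ is at least
$|\lambda|/2$. By \eqref{Jacobi}, the entries of the tridiagonal matrix $RTR$ are therefore bounded by
$C(|\alpha|+|\beta|)/|\lambda|$. Hence $\|(TR)^2\|\leq C(|\alpha|+|\beta|)^2/|\lambda|$, and $\lambda$ is in the resolvent
set of $A$ when this bound is less than $1$. The assertions follow by taking Riesz projections for the circles
$|\lambda-c|=\frac14$ and for one circle $|\lambda|=|\kappa|+K$ with a large integer $K$. These projections are holomorphic
in $(\alpha,\beta)$ and have constant rank.
\end{proof}

The polynomial in Lemma \ref{Large} has simple zeros at the origin, so its discriminant is not identically zero.
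Consequently every holomorphic germ of an eigenvalue, at any point of $\C^2$, is an analytic continuation of some
$\lambda_{[c]}$ and satisfies \eqref{PDE}.

\begin{lemma}\label{Mono}
Fix finitely many values of $\kappa$. For one of them, let $c$ and $c'$ belong to the same chain. Then there is a loop at
the origin of $\C^2$ along which analytic continuation interchanges $\lambda_{[c]}$ and $\lambda_{[c']}$, and leaves all
other eigenvalues, for all these values of $\kappa$, unchanged.
\end{lemma}

\begin{proof}
On the line $\alpha=0$ the matrices split into $2\times2$ blocks $\{c,1-c\}$ and one $1\times1$ block. By \eqref{Anti},
\begin{equation*}
(A-\half)^2=(A_0-\half)^2+\kappa\beta+\tfrac14\beta^2 .
\end{equation*}
Different blocks have different values of $L=|c-\half|$, so they never share an eigenvalue. A $2\times2$ block has
$L>|\kappa|$ and the eigenvalues $\half\pm\sqrt{L^2+\kappa\beta+\beta^2/4}$. These coincide only at the branch points
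$\beta=-2\kappa\pm2i\sqrt{L^2-\kappa^2}$, each of which determines both $\kappa$ and $L$. Along a path in the line which
avoids this discrete set, all eigenvalues are algebraically simple, and hence can be continued as functions of both
variables. A loop around a single branch point interchanges $\lambda_{[c]}$ and $\lambda_{[1-c]}$ and fixes everything
else. In the same way, the line $\beta=0$ provides the transposition of $\lambda_{[c]}$ and $\lambda_{[-1-c]}$. So we have
the transpositions of any two neighbours in a chain, and these generate all its transpositions.
\end{proof}

\section{The power series solution with a variable initial value}

Put $\cE=\alpha\partial_\alpha+\beta\partial_\beta$, $\cD=\alpha\partial_\alpha-\beta\partial_\beta$ and
$V=\kappa(\alpha+\beta)+\frac14(\alpha^2+\beta^2)$. Then \eqref{PDE} reads
\begin{equation}\label{PDE2}
\cE\lambda+2\lambda\,\cD\lambda=\cD V .
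\end{equation}
Let $c$ be a complex variable. The equation
\begin{equation}\label{HJ}
\cE W+2c\,\cD W+(\cD W)^2=V
\end{equation}
has a unique formal solution $W=\sum_{p+q\geq1}W_{p,q}(c)\alpha^p\beta^q$, determined by
\begin{equation}\label{Rec}
\big(p+q+2c(p-q)\big)W_{p,q}=V_{p,q}-\big[(\cD W)^2\big]_{p,q}.
\end{equation}
Its coefficients are rational in $c$ and polynomial in $\kappa$. We set
\begin{equation*}
\Lambda=c+\cD W,\qquad U=\partial_cW .
\end{equation*}
Applying $\cD$ to \eqref{HJ} shows that $\Lambda$ solves \eqref{PDE2}. Applying $\partial_c$ gives
\begin{equation}\label{U}
(\cE+2\Lambda\cD)U=-2(\Lambda-c),\qquad\text{and also}\qquad \Lambda_c=1+\cD U .
\end{equation}
The word \emph{degree} will refer to the total degree in $\alpha$ and $\beta$.

\begin{lemma}\label{Bounds}
Let $N=p+q$. Put $y=|\im c|>0$; if $|c|\geq2N$ we may instead put $y=|c|$. Then, with $C$ depending only on $\kappa$,
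\begin{equation*}
|W_{p,q}|\leq C^Ny^{2-N},\quad |U_{p,q}|\leq C^Ny^{-N/2}\quad(y\geq1),\qquad\quad |W_{p,q}|\leq C^Ny^{-2N}\quad(y\leq1).
\end{equation*}
The bounds for $W_{p,q}$ hold for $\partial_c^kW_{p,q}$ with an additional factor $C_ky^{-k}$. Every pole $c_*$ of
$W_{p,q}$ has the form $(p'+q')/(2(q'-p'))$ with $0\leq p'\leq p$, $0\leq q'\leq q$, and its order is at most $N/|c_*|$.
\end{lemma}

\begin{proof}
For $p\neq q$, the recurrence \eqref{Rec} is a quadratic recurrence for $\Lambda_{p,q}=(p-q)W_{p,q}$ with the divisors
$2c+(p+q)/(p-q)$. Their moduli are at least $|\im c|$, and at least $|c|$ if $|c|\geq N$. Iteration writes $\Lambda_{p,q}$
as a sum over at most $C^N$ labelled binary trees. A tree has $k$ leaves, where $N/2\leq k\leq N$, and $2k-1$ divisors.
Hence $|\Lambda_{p,q}|\leq C^N\max(y^{1-N},y^{1-2N})$. Together with $2pW_{p,p}=-[(\cD W)^2]_{p,p}$ this gives the bounds
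for $W_{p,q}$. Cauchy's estimate on discs of radius $y/2$ gives those for the derivatives, including the bound for
$U_{p,q}$ when $N\geq2$. For $N=1$ use $W_{1,0}=\kappa/(1+2c)$ and $W_{0,1}=\kappa/(1-2c)$.

The position of the poles is clear from \eqref{Rec}. The pairs whose divisor vanishes at $c_*$ are the multiples of one
primitive pair, of degree $N_*\geq2|c_*|$. Induction on $N$ bounds the order of the pole by
$\max(0,2\lfloor N/N_*\rfloor-1)$. Indeed, at a vanishing divisor $N$ is a multiple of $N_*$. In a splitting $N=N_1+N_2$,
either both parts are positive multiples of $N_*$, or $\lfloor N_1/N_*\rfloor+\lfloor N_2/N_*\rfloor=N/N_*-1$, and in
both cases there is room for one more pole.
\end{proof}

By Lemma \ref{Bounds} we may expand all coefficients at $c=\infty$. This gives formal series
$\hat\Lambda,\hat U\in\C[\alpha,\beta]((1/c))$ with
\begin{equation}\label{Lead}
\hat U=O(1/c),\qquad \hat\Lambda_c=1+O(1/c).
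\end{equation}
If $c\in\spec$ and $|c|>N$, no divisor of degree at most $N$ vanishes. Then \eqref{PDE2} forces $\lambda_{[c]}$ and
$\Lambda$ to agree up to degree $N$. By Lemma \ref{Large} the Taylor remainder of $\lambda_{[c]}$ is $O(|c|^{-N/2})$ on
bounded sets. Thus we have the asymptotic expansion
\begin{equation}\label{Asym}
\lambda_{[c]}\sim\hat\Lambda(c)\qquad(c\in\spec,\ |c|\to\infty),
\end{equation}
locally uniformly in $(\alpha,\beta)$, and hence also for all derivatives.

We next determine the first pole of $W$ at a large half-integer. From now on, $\ell=1$ if $\kappa\notin\Z$, and $\ell=2$ if
$\kappa\in\Z$.

\begin{lemma}\label{Pole}
Let $n=p+\half$ with a sufficiently large integer $p$, and put $N_0=2\ell n$. The terms of $W$ of degree less than $N_0$
are regular at $c=n$. Modulo terms of degree at least $N_0+2n$, the series $W$ has a simple pole at $c=n$ with residue
\begin{equation*}
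\gamma_nw^\ell,\qquad w=\alpha^p\beta^{p+1}e^{-U}\big|_{c=n},\qquad\text{where}\quad |\gamma_n|\geq C^{-n}n^{-N_0}.
\end{equation*}
Only terms of $U$ of degree less than $2n$, which are regular at $c=n$, enter this formula.
\end{lemma}

\begin{proof}
At $c=n$ the factor on the left of \eqref{Rec} vanishes exactly for the multiples of $(p,p+1)$, which have the degrees
$2n,4n,\dots$. If $W$ is regular below degree $K$, then \eqref{U} gives, at $c=n$ and below degree $K+2n$,
\begin{equation}\label{w}
(\cE+2\Lambda\cD)w=0,\qquad \cD w=-\Lambda_cw .
\end{equation}
Suppose we know that $W$ is regular below degree $N_0$ and that $W_{\ell p,\ell p+\ell}$ has a simple pole with residue
$\gamma_n$. No further divisor vanishes below degree $N_0+2n$, and a product of two singular terms has degree at least
$2N_0\geq N_0+2n$. In this range the poles are therefore simple. By \eqref{HJ} the residue is annihilated by
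$\cE+2\Lambda\cD$, and so it is determined by its lowest term. By \eqref{w} it equals $\gamma_nw^\ell$. It remains to find
$\gamma_n$.

For large positive $c\in\spec$, we can compute $\Lambda_{p,p+1}(c)$ by Rayleigh-Schr\"odinger perturbation theory
\cite[Chap.~II]{Kato} from \eqref{Jacobi}. The result is an identity of rational functions of $c$. In order $2p+1$ only
the sites at distance at most $p$ from $c$ contribute. Those on the side of decreasing modulus are
$c^{(i)}=(-1)^i(c-i)$, $1\leq i\leq p$. The only quantity involved which is singular at $c=n$ is the diagonal entry at
$c^{(p)}$. Its singular part is $\kappa\beta/(2(c-n))$ for even $p$, and $-\kappa\alpha/(2(c-n))$ for odd $p$. It enters
once, multiplied by the squares of the $p$ couplings between $c$ and $c^{(p)}$ and by $\prod_i(c-c^{(i)})^{-2}$. At $c=n$
these couplings have $L=p,p-1,\dots,1$, and the differences $c-c^{(i)}$ run through $2,4,\dots,2p$. As
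$W_{p,p+1}=-\Lambda_{p,p+1}$, we obtain
\begin{equation}\label{g}
W_{p,p+1}=\frac{g_p(\kappa)}{c-n}+\text{regular},\qquad
g_p(\kappa)=\frac{(-1)^{p+1}}{2\cdot16^p\,p!^2}\;\kappa\prod_{L=1}^p\Big(1-\frac{\kappa^2}{L^2}\Big).
\end{equation}
Both sides are polynomial in $\kappa$, so this holds for all $\kappa$. The expression $\kappa\prod(1-\kappa^2/L^2)$ tends
locally uniformly to $\pi^{-1}\sin\pi\kappa$. For $\kappa\notin\Z$ the Lemma follows with $\gamma_n=g_p(\kappa)$.

Now let $\kappa\in\Z$ and $p\geq|\kappa|$. Then $g_p(\kappa)=0$, so $W$ is regular below degree $4n$. Let $W_0$ be this
part of $W$ at $c=n$. By \eqref{Rec}, $W_{2p,2p+2}$ has at most a simple pole, with residue
$\gamma_n=\frac14[(\cD W_0)^2]_{2p,2p+2}$.

To evaluate it, note that $n\in\spec$. Replace $|\kappa|$ by $|\kappa|+x$ and put $c=n+x$, with small irrational $x$. Then
no divisor vanishes, and $\Lambda$ is the Taylor series of a true eigenvalue. By \eqref{Jacobi} its coefficients have
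limits as $x\to0$, and hence so do those of $W$. The limit $\tilde W$ solves \eqref{HJ} with $c=n$. By \eqref{g}, the
difference $Z=\tilde W-W_0$ begins with $\pm g_p'(\kappa)\alpha^p\beta^{p+1}$. Below degree $4n$ it is annihilated by
$\mathcal X=\cE+2(n+\cD W_0)\cD$. Form $w$ with the part of $U$ of degree less than $4n$. Then $Z=\pm g_p'(\kappa)w$ below
degree $4n$, and $\mathcal Xw=0$ below degree $6n$ by \eqref{w}. Hence $\mathcal XZ$ has no term
$\alpha^{2p}\beta^{2p+2}$, because the divisor of this monomial vanishes. Its coefficient in \eqref{HJ} for
$\tilde W=W_0+Z$ now gives
\begin{equation*}
[(\cD W_0)^2]_{2p,2p+2}+g_p'(\kappa)^2=0 .
\end{equation*}
Thus $\gamma_n=-\frac14g_p'(\kappa)^2$. Since the derivative of $\pi^{-1}\sin\pi\kappa$ is $\pm1$ at the integers, the
lower bound follows.
\end{proof}

\begin{remark}
Equation \eqref{HJ} is a Hamilton-Jacobi equation for the characteristics of \eqref{PDE}. Generating functions of this
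kind are known as classical conformal blocks \cite{LLNZ}, and their poles have been related to spectral gaps \cite{GMS}.
The passage from singularities to vector fields in the next section is modelled on \'Ecalle's bridge equation
\cite{Ecalle}. No result from these theories will be needed.
\end{remark}

\section{Differential equations along a holomorphic arc}

In this section $\kappa$ is fixed, and $s\mapsto(\alpha(s),\beta(s))$ is a bounded non-constant holomorphic map of a disc
into $\C^2$ with $\alpha\beta\not\equiv0$. By Lemma \ref{Large}, $\lambda_{[c]}$ is a holomorphic function of $s$ for all
large $|c|$. Our aim is to show that only finitely many of these functions can satisfy the same equation. After shrinking
the disc we may assume that $\alpha\beta$ has no zeros.

Let $\mathcal O$ be the ring of holomorphic functions on the disc. Let $\cR$ be the polynomial ring over $\mathcal O[c]$ in
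the symbols $\partial_c^i\partial_s^k\Lambda$ and $\partial_c^i\partial_s^kU$, $i,k\geq0$. Substituting $\hat\Lambda$ and
$\hat U$, restricted to the arc, maps $F\in\cR$ to a series $\hat F\in\mathcal O((1/c))$. The kernel
\begin{equation*}
\cI=\{F\in\cR:\hat F=0\}
\end{equation*}
is a prime ideal.

We can also substitute the series $\Lambda$ and $U$ at the point $(z\alpha(s),z\beta(s))$, leaving the coefficients of $F$
as they are. The result is a power series $\sum_NF_Nz^N$ whose coefficients are rational in $c$. We put
$F_{<M}=\sum_{N<M}F_N$. All estimates below are made at a fixed $s$. By Lemma \ref{Bounds}, with $y$ as defined there, we
have constants $C_0\geq1$ and $d$, depending on $F$ and $s$, such that
\begin{equation}\label{FN}
|F_N(c)|\leq C_0^{N+1}(1+|c|)^d\times
\begin{cases}y^{-N},&y\geq1,\\ y^{-2N-d},&y\leq1.\end{cases}
\end{equation}
In particular, $\hat F$ is the sum of the expansions of the $F_N$ at $c=\infty$.

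\begin{lemma}\label{Small}
Let $F\in\cI$, let $n$ be a large half-integer, and let $M\leq5n$. Then the coefficients of the principal part of
$F_{<M}$ at $c=n$ are bounded by $C^nn^{-M}$, with $C$ independent of $n$ and $M$.
\end{lemma}

\begin{proof}
The series $f=\sum_NF_N$ converges in the half-planes $|\im c|\geq2C_0$. We first show that $f=0$. For integers
$K\geq C_0$, the function $c^{-d}F_{<K}$ is holomorphic in $|c|\geq2K$ and bounded there uniformly in $K$. Since
$\hat F=0$, it vanishes to order at least $K$ at infinity. By the Schwarz lemma it is $O(2^{-K})$ for $|c|\geq4K$. In the
half-planes, $c^{-d}(f-F_{<K})$ is $O(2^{-K})$ as well. Taking $K=\lfloor|c|/4\rfloor$ gives $c^{-d}f=O(2^{-|c|/4})$. A
bounded holomorphic function in a half-plane with this decay vanishes identically, because its logarithmic integral on the
boundary diverges.

Hence $F_{<M}=-\sum_{N\geq M}F_N$ for $|\im c|\geq2C_0$. We apply \eqref{FN} to this tail for $|\im c|\geq2C_0$, and to
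the finite sum itself for $|\im c|<2C_0$. On the circle $c=n+\frac n2e^{i\varphi}$ this yields
\begin{equation}\label{Circle}
\log|F_{<M}(c)|\leq-M\log n+Cn\Big(1+\log\frac1{|\sin\varphi|}\Big).
\end{equation}
By Lemma \ref{Bounds}, a pole in the disc $|c-n|\leq n/2$ comes from a pair with $p'+q'<5n$, and hence with
$1\leq q'-p'\leq4$. So it lies in $\frac1{24}\Z$, and its order is bounded by an integer $k$ independent of $n$. The
function $G=F_{<M}\sin^k(24\pi c)$ is thus holomorphic in the closed disc. It also satisfies \eqref{Circle}, with a larger
$C$. As $\log|\sin\varphi|$ is integrable, the Poisson inequality for $\log|G|$ gives $|G|\leq C^nn^{-M}$ for
$|c-n|\leq1$. Now apply Cauchy's formula to $F_{<M}$ on the circle $|c-n|=\frac1{48}$.
\end{proof}

Consider the element
\begin{equation*}
u=U-(c-\half)\log(\alpha\beta)-\log\beta\in\cR ,
\end{equation*}
and adjoin to $\cR$ a symbol $w=e^{-u}$, with $\partial w=-w\,\partial u$ for $\partial=\partial_c,\partial_s$. At $c=n$ it
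corresponds to the series $w$ of Lemma \ref{Pole}. For $H(c,u)=h(c)e^{-mu}$, with an integer $m\geq1$, let $X_H$ be the
derivation which annihilates functions of $(c,s)$, commutes with $\partial_c$ and $\partial_s$, and satisfies
\begin{equation}\label{XH}
X_H\Lambda=H_u\Lambda_c,\qquad X_HU=X_Hu=H_c+H_uu_c,\qquad X_Hw=-w\,X_Hu .
\end{equation}
For $F\in\cR$ we then have a finite sum
\begin{equation*}
X_HF=w^m\sum_{k\geq0}h^{(k)}(c)\,F^{m,k},
\end{equation*}
where the $F^{m,k}\in\cR$ do not depend on $h$. If $h$ is a polynomial, $X_H$ is a derivation of $\cR[w]$. Evaluating both
sides on $\Lambda$ and $u$, one checks that
\begin{equation}\label{Bracket}
[X_H,X_{H'}]=X_{H_cH'_u-H_uH'_c}.
\end{equation}

\begin{lemma}\label{Stable}
For every positive multiple $m$ of $\ell$, the derivation $X_{w^m}$ maps the ideal $\cI[w]$ into itself.
\end{lemma}

\begin{proof}
Let $F\in\cI$. We claim that $F^{\ell,k}\in\cI$ for all $k$. Fix $s$, take $n$ and $N_0$ as in Lemma \ref{Pole}, and put
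\begin{equation*}
n'=\lfloor n/4\rfloor,\qquad M=N_0+n',\qquad h=\frac1{c-n},\qquad H=hw^\ell .
\end{equation*}
Evaluate $\Lambda$ and $U$ at $(z\alpha,z\beta)$, and read $w$ as $(\alpha\beta)^{c-1/2}\beta e^{-U}$. We calculate modulo
$z^M$ and modulo series whose coefficients are regular at $c=n$. Lemma \ref{Pole} says that $W\equiv\gamma_nz^{N_0}H$.
Applying $\partial_c$, and applying $\cD$ with the help of \eqref{w}, we find
\begin{equation*}
U\equiv\gamma_nz^{N_0}X_HU,\qquad \Lambda\equiv\gamma_nz^{N_0}X_H\Lambda .
\end{equation*}
Since $M\leq2N_0$, products of two singular terms do not contribute, and therefore $F\equiv\gamma_nz^{N_0}X_HF$. So
$F_{<M}$ has the same principal part at $c=n$ as
\begin{equation*}
\gamma_n(\alpha\beta)^{\ell(c-1/2)}\beta^\ell\sum_kh^{(k)}\Phi_k,\qquad
\Phi_k=\big(e^{-\ell U}F^{\ell,k}\big)_{<n'} .
\end{equation*}
The factor $(\alpha\beta)^{\ell(c-1/2)}\beta^\ell$ and its reciprocal are holomorphic and bounded by $C^n$ on
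$|c-n|\leq1$. By Lemma \ref{Small} and the lower bound for $\gamma_n$, the coefficients of the principal part of
$\sum_kh^{(k)}\Phi_k$ are $O(C^nn^{-n'})$. In particular they decay faster than every power of $n$.

For $|c-n|\leq1$ and $N<n'$ we may take $y=|c|$ in Lemma \ref{Bounds} and in \eqref{FN}. The coefficient of $z^N$ in
$e^{-\ell U}F^{\ell,k}$ is thus bounded by $C^{N+1}n^{C-N/2}$. It follows that $\Phi_k$ is holomorphic on this disc and has
the asymptotic expansion $e^{-\ell\hat U}\hat F^{\ell,k}$ there, uniformly as $n\to\infty$. Suppose that some
$\hat F^{\ell,k}$ is nonzero at $s$, and take the largest such $k$. Then the coefficient of $(c-n)^{-k-1}$ in the
principal part is $(-1)^kk!\,\Phi_k(n)$, up to an error which decays faster than every power. This is asymptotic to a
nonzero multiple of a power of $n$, a contradiction. As $s$ was arbitrary, the claim is proved.

Consequently $X_{w^\ell}$ and $X_{cw^\ell}$ preserve $\cI[w]$. By \eqref{Bracket},
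$[X_{cw^\ell},X_{w^m}]=-mX_{w^{m+\ell}}$, and the Lemma follows by induction.
\end{proof}

\begin{theorem}\label{Arc}
Let $P(s;Y_0,\dots,Y_r)$ be a nonzero polynomial in $Y_0,\dots,Y_r$ with coefficients holomorphic in $s$. On an arc as
above, the equation
\begin{equation*}
P(s;\lambda,\partial_s\lambda,\dots,\partial_s^r\lambda)=0
\end{equation*}
is satisfied by $\lambda=\lambda_{[c]}$ for only finitely many $c\in\spec$.
\end{theorem}

\begin{proof}
Otherwise \eqref{Asym} shows that $P(s;\Lambda,\dots,\partial_s^r\Lambda)\in\cI$. Among the nonzero elements of $\cI$ of
this form, choose $P$ of least total degree in the $Y_k$. This degree is positive, and we let $Y_r$ be the highest variable
which occurs. By \eqref{XH} and Lemma \ref{Stable},
\begin{equation*}
-\frac1m\,w^{-m}X_{w^m}P=\sum_{k=0}^r\frac{\partial P}{\partial Y_k}\,(\partial_s-mu_s)^k\Lambda_c\in\cI
\end{equation*}
for infinitely many $m$. The sum is a polynomial in $m$, so its coefficient of $m^r$ lies in $\cI$:
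\begin{equation*}
(-u_s)^r\,\Lambda_c\,\frac{\partial P}{\partial Y_r}\in\cI .
\end{equation*}
By \eqref{Lead} we have $\hat\Lambda_c\neq0$ and
\begin{equation*}
\hat u_s=-(c-\half)\frac{(\alpha\beta)'}{\alpha\beta}-\frac{\beta'}{\beta}+O(1/c)\neq0,
\end{equation*}
because $\alpha\beta$ and $\beta$ are not both constant. Since $\cI$ is prime, $\partial P/\partial Y_r\in\cI$. This
contradicts the choice of $P$.
\end{proof}

\section{The differential relations between the eigenvalues}

Let $\mathcal M$ be the field of meromorphic functions on $\C^2$. We regard the eigenvalues as germs at the origin.

\begin{theorem}\label{Main}
The functions $\partial_\nu^k\lambda_j(\kappa;\mu,\nu)$, where $\kappa$ is real with $|\kappa|\geq\half$,
$j\in\Z\setminus\{0\}$ and $k\geq0$, are algebraically independent over $\mathcal M$.
\end{theorem}

\begin{proof}
Suppose there is a nontrivial relation, and choose one involving as few eigenvalues $\lambda^{(1)},\dots,\lambda^{(r)}$ as
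possible. Every element of $\mathcal M$ is a quotient of entire functions, so we may take the coefficients to be entire.
Regard the relation as a differential equation for $\lambda^{(r)}$. Its coefficients are now holomorphic germs built from
entire functions and $\lambda^{(1)},\dots,\lambda^{(r-1)}$. By the minimality of $r$ they do not all vanish.

By Lemma \ref{Mono} we can continue $\lambda^{(r)}$ into any other member of its chain which is not among
$\lambda^{(1)},\dots,\lambda^{(r-1)}$, while these coefficients return to themselves. Hence infinitely many eigenvalues
with the same $\kappa$ satisfy this equation. By Lemma \ref{Large}, infinitely many of them do so on a common polydisc.
Restrict the equation to a line $\mu=\mathrm{const}$ on which one of its coefficients is not identically zero. On this
line $\alpha\beta=\nu^2-\mu^2\not\equiv0$, and we have a contradiction to Theorem \ref{Arc}.
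\end{proof}

\begin{corollary}
Let $\lambda^{(1)},\dots,\lambda^{(r)}$ be eigenvalues belonging to distinct pairs $(\kappa_i,j_i)$. Let $E_i$ be the
left-hand side of \eqref{PDE} with $\kappa=\kappa_i$ and with an indeterminate $Y_i$ in place of $\lambda$. Let $P$ be a
polynomial over $\mathcal M$ in the $Y_i$ and their partial derivatives. Then $P$ vanishes at $Y_i=\lambda^{(i)}$ if and
only if, for some $k\geq0$, the product
\begin{equation*}
P\prod_{i=1}^r(\mu-2\nu Y_i)^k
\end{equation*}
lies in the ideal generated by the $E_i$ and all their partial derivatives.
\end{corollary}

\begin{proof}
The condition is sufficient by \eqref{PDE}, since $\mu-2\nu\lambda^{(i)}\not\equiv0$. For the converse, order derivatives
lexicographically, first by their order in $\mu$. The highest derivative in $\partial_\mu^p\partial_\nu^qE_i$ is
$\partial_\mu^{p+1}\partial_\nu^qY_i$, and it occurs linearly with the coefficient $\mu-2\nu Y_i$. For large $k$ the
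product is therefore congruent, modulo the ideal, to a polynomial in the $\partial_\nu^qY_i$ alone. If $P$ vanishes on the
eigenvalues, so does this polynomial, and it is zero by Theorem \ref{Main}.
\end{proof}

\begin{remark}
In particular no eigenvalue is algebraic over $\mathcal M$, let alone over $\C(\mu,\nu)$. This confirms the expectation
stated at the end of \cite[Sec.~VI]{BSW}.
\end{remark}

\section{Eigenvalues on algebraic curves}

The loops of Lemma \ref{Mono} are not available on a given curve. To apply Theorem \ref{Arc} there, we need another source
of infinitely many branches. We fix $\kappa$ and begin by excluding algebraic branches.

\begin{lemma}\label{NoAlg}
Let $\alpha$, $\beta$, $\lambda$ be meromorphic functions on a compact connected Riemann surface $\mathfrak Y$, with
$(\alpha,\beta)$ non-constant. Suppose that $\lambda$ is an eigenvalue of $A$ wherever all three are finite. Then
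$\alpha\beta\equiv0$.
\end{lemma}

\begin{proof}
Assume $\alpha\beta\not\equiv0$. By Lemma \ref{Large}, $\lambda$ is finite wherever $\alpha$ and $\beta$ are. Consider a
pole of $\alpha$ or $\beta$, with local coordinate $\zeta$. By symmetry we may suppose that $\alpha=O(\beta)$ there. A
meromorphic function takes purely imaginary values arbitrarily near any of its poles, so \eqref{Im} implies
$\lambda=O(\beta)$. We first show that
\begin{equation}\label{Q}
Q:=(\lambda-\half)^2-\kappa\beta-\tfrac14\beta^2=O(1+|\alpha\beta|).
\end{equation}
Let $S$ be a normalised eigenfunction, and put $B=A_0-\half+\frac\beta2T_\beta$, $\rho=\lambda-\half$ and
$t=\|(A_0-\half)S\|$. Take the scalar product of $(B-\rho)S=-\frac\alpha2T_\alpha S$ with $(B+\rho)^*S$. By \eqref{Anti}
this gives
\begin{equation*}
|t^2-Q|\leq\half|\alpha|\big(t+\half|\beta|+|\rho|\big).
\end{equation*}
At points where $Q<0$ it follows that
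$|Q|\leq\frac1{16}|\alpha|^2+\half|\alpha|(\half|\beta|+|\rho|)=O(|\alpha\beta|)$. If $Q$ has a pole, such points
accumulate at $\zeta=0$. This proves \eqref{Q}.

\emph{First case: $\alpha\beta$ is not constant.} Choose $\zeta=0$ to be a pole of $\alpha\beta$, and a punctured disc
$0<|\zeta|\leq r$ on which $\alpha$ and $\beta$ are finite and nonzero. The points at which $\lambda$ is an eigenvalue of a
given one of the two Jacobi matrices form an analytic set. So $\lambda$ is an eigenvalue of the same matrix throughout. As
all $b_k$ are nonzero, we can normalise the eigenvector $(f_k)$ by $f_0=1$. The recurrence
\begin{equation*}
b_kf_{k-1}+(d_k-\lambda)f_k+b_{k+1}f_{k+1}=0\qquad(b_0=0)
\end{equation*}
shows that the $f_k$ are holomorphic on the punctured disc and meromorphic at $\zeta=0$.

On the circle $|\zeta|=r$ we have $|f_k|\leq\frac Ck(|f_{k-1}|+|f_{k+1}|)$ for all $k\geq k_0$, where we may take
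$k_0>2C$. Since $(f_k)$ is bounded, this yields $\sup_{i\geq k}|f_i|\leq\frac{2C}k|f_{k-1}|$ for $k\geq k_0$. Thus,
uniformly on the circle,
\begin{equation}\label{Decay}
|f_k|\leq C^{k+1}/k!\,.
\end{equation}

Now let $k\geq1$ run through the indices with $\xi_{k+1}=\beta$, so that $\xi_k=\xi_{k+2}=\alpha$. The recurrence gives
\begin{equation*}
\begin{pmatrix}f_{k+1}\\ f_{k+2}\end{pmatrix}=M_k\begin{pmatrix}f_{k-1}\\ f_k\end{pmatrix},\qquad
M_k=\frac1{b_{k+1}}\begin{pmatrix}-b_k&\lambda-d_k\\[1ex]
\dfrac{b_k(d_{k+1}-\lambda)}{b_{k+2}}&\dfrac{\Delta_k}{b_{k+2}}\end{pmatrix},\qquad \det M_k=\frac{b_k}{b_{k+2}},
\end{equation*}
where, by \eqref{Jacobi} and uniformly in $k$,
\begin{equation*}
d_k-\lambda=c_k+O(\beta),\qquad
\Delta_k:=(d_k-\lambda)(d_{k+1}-\lambda)-b_{k+1}^2=Q-L_{k+1}^2+O\big(|\alpha|(|\beta|+k)\big).
\end{equation*}
By \eqref{Q}, $M_k$ is holomorphic at $\zeta=0$. The terms which grow with $k$ vanish there, since they are divided by
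$\beta$ or by $\alpha\beta$. So the matrices $M_k(0)$ and their inverses are bounded uniformly in $k$. The vectors
$(f_{k-1},f_k)$ therefore all have the same order at $\zeta=0$, and their leading Laurent coefficients have norm at least
$C^{-k}$. By Cauchy's formula this contradicts \eqref{Decay}.

\emph{Second case: $\alpha\beta=\tau_0$ is a nonzero constant.} We move $\mathfrak Y$ by the characteristic vector field
of \eqref{PDE2},
\begin{equation*}
\dot\alpha=\alpha(1+2\lambda),\qquad\dot\beta=\beta(1-2\lambda),\qquad\dot\lambda=\cD V .
\end{equation*}
It is tangent to the analytic hypersurface $\{(\alpha,\beta,\lambda):\lambda\text{ is an eigenvalue}\}$ on a dense set of
regular points, so its flow preserves this hypersurface. At a pole of $\beta$ the function $Q$ is holomorphic by
\eqref{Q}. There we use the coordinates $\tau=\alpha\beta$, $x=1/\beta$ and $Q$. The quantity $v=(\lambda-\half)x$
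satisfies $v^2=\frac14+\kappa x+Qx^2$, and hence is a holomorphic function of these coordinates near $x=0$. The vector
field becomes
\begin{equation*}
\dot\tau=2\tau,\qquad\dot x=2v,\qquad\dot Q=\tau v\,(2\kappa+\tau x),
\end{equation*}
which is holomorphic at $x=0$. The poles of $\alpha$ are treated symmetrically.

By compactness, the flow for a small complex time $\sigma$ is defined on all of $\mathfrak Y$. It produces meromorphic
functions $\alpha_\sigma,\beta_\sigma,\lambda_\sigma$ on $\mathfrak Y$ with $\alpha_\sigma\beta_\sigma=\tau_0e^{2\sigma}$.
Their poles occur at the zeros of the transported coordinates $x$. By Rouch\'e's theorem their degrees are bounded by some
$K$ independent of $\sigma$. Thus $\beta_\sigma$ and $\lambda_\sigma$ satisfy a nontrivial polynomial relation of degree
at most $K$ in each variable.

Near a generic point of $\mathfrak Y$, the pair $(\alpha_\sigma,\beta_\sigma)$ sweeps out an open subset of $\C^2$
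biholomorphically. We obtain a holomorphic eigenvalue $\lambda(\alpha,\beta)$ for which the monomials
$\beta^i\lambda^{k}$, $0\leq i,k\leq K$, are linearly dependent on every hyperbola $\alpha\beta=\mathrm{const}$. Their
Wronskian with respect to $\cD$ therefore vanishes. This Wronskian is a nonzero polynomial in
$\beta,\lambda,\cD\lambda,\dots$, because the monomials are linearly independent over $\C$ when $\lambda$ is a
differential indeterminate. By analytic continuation it vanishes for some $\lambda_{[c]}$, and by Lemma \ref{Mono} for all
members of the chain of $c$. This contradicts Theorem \ref{Arc} on an arc of a hyperbola.
\end{proof}

\begin{theorem}\label{Curves}
Let $\kappa$ be real with $|\kappa|\geq\half$, and let $\Gamma\subset\C^2$ be an irreducible algebraic curve other than the
lines $\mu=\nu$ and $\mu=-\nu$. Let $\lambda$ be a holomorphic germ on the normalisation $\tilde\Gamma$ of $\Gamma$ whose
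values are eigenvalues of $A(\kappa;\mu,\nu)$. Then $\lambda$ has infinitely many branches. Moreover, if $\partial$ is a
nonzero meromorphic vector field on $\tilde\Gamma$, then $\lambda,\partial\lambda,\partial^2\lambda,\dots$ are
algebraically independent over the field of meromorphic functions on $\tilde\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{Large}, over every relatively compact part of $\tilde\Gamma$ the germ $\lambda$ can be continued with at most
finitely many algebraic branch points and without poles. Suppose that it has only finitely many branches. Then it is
holomorphic on a finite branched covering of $\tilde\Gamma$.

Choose a linear function $s$ on $\C^2$ such that $|\alpha|+|\beta|\leq C(1+|s|)$ on $\Gamma$. Let
$\lambda^{(1)}(s),\dots,\lambda^{(K)}(s)$ be the values of $\lambda$ over a point $s\in\C$, counted with multiplicity.
Their symmetric functions are entire. By \eqref{Im} there is a $C_1$ such that $|\im\lambda^{(k)}(s)|\leq C_1R$ whenever
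$R\geq1$ and $|s|\leq2R$. On this disc the function
\begin{equation*}
\sum_{k=1}^K\log\frac{|\lambda^{(k)}(s)-2iC_1R|}{C_1R}
\end{equation*}
is harmonic and has non-negative terms. Its value at $s=0$ is bounded independently of $R$. Harnack's inequality gives
$\lambda^{(k)}(s)=O(R)$ for $|s|\leq R$, so the symmetric functions are polynomials. Hence $\lambda$, like $\alpha$ and
$\beta$, is algebraic over $\C(s)$. This contradicts Lemma \ref{NoAlg}.

Thus $\lambda$ has infinitely many branches. By Lemma \ref{Large}, over a small disc in $\tilde\Gamma$ all but finitely
many of them are restrictions of functions $\lambda_{[c]}$. A polynomial relation between
$\lambda,\partial\lambda,\dots$ with meromorphic coefficients would hold for all branches. Written in a local coordinate
and cleared of denominators, it would contradict Theorem \ref{Arc}.
\end{proof}

\begin{corollary}
If $m^2\neq\omega^2$, then $a\mapsto\lambda_j(\kappa;am,a\omega)$ satisfies no algebraic differential equation. For fixed
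$a\neq0$, the same is true of $\lambda_j$ as a function of $\omega$ with $m$ fixed, and as a function of $m$ with $\omega$
fixed.
\end{corollary}

\begin{remark}
The first assertion shows that no algebraic differential equation of any order can replace the one proposed in \cite{BN}.
Together with the explicit formulas on $\mu=\pm\nu$, Theorem \ref{Curves} decides for every algebraic curve whether an
eigenvalue is differentially algebraic on it. In contrast to Theorem \ref{Main}, it concerns one eigenvalue at a time.
Joint independence can fail on a special curve, since $\lambda_{-j}=-\lambda_j$ on the line $\mu=0$. We have not
classified the curves on which it fails.
\end{remark}

\end{document}
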